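\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BEnd}{E_b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\Zhat}{\widehat{\mathbb Z}}

\begin{document}

\title[Boundedly endo-rigid groups]{A short construction of boundedly endo-rigid mixed abelian groups}
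\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda=\lambda^{\aleph_0}$ be an infinite cardinal and let $K$ be a reduced torsion abelian group of size at most $\lambda$. We give a short proof that $K$ is the torsion subgroup of a group of size $\lambda$ whose endomorphisms are integers up to bounded maps. The integers can be replaced by any cotorsion-free ring of size at most $\lambda$ which acts on $K$ modulo bounded maps. This contains a theorem of Asgharzadeh, Golshani and Shelah. In place of a black box we use an elementary way of well-ordering countable partial maps, and we handle torsion by working in a cotorsion hull. As an application, we recover the existence of co-Hopfian groups of size $\lambda$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every abelian group $G$ sits in an exact sequence
\[
0\longrightarrow \tor(G)\longrightarrow G\longrightarrow G/\tor(G)\longrightarrow 0,
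\]
and $G$ is mixed when both ends are non-zero. A mixed group has a non-zero torsion summand, so its endomorphism ring is never $\bbZ$. For such groups, Baer's realization problem takes the following form.

\begin{problem}\label{prob}
Let $K$ be a torsion group. Which rings occur, up to unavoidable endomorphisms, as $\End(G)$ for a group $G$ with $\tor(G)=K$?
\end{problem}

For $K=0$, Corner \cite{Co} realized all countable reduced torsion-free rings, and Dugas and G\"obel \cite{DG} all cotorsion-free rings. Shelah's black box \cite{Sh172,Sh227} then became the standard tool. Corner and G\"obel \cite{CG} used it to treat torsion, torsion-free and mixed groups together, and obtained mixed groups whose endomorphism ring is prescribed up to bounded maps. See also \cite{Du,FG,GG} for mixed groups, and \cite{AGS2} for recent work on almost free modules.

\begin{definition}
A homomorphism $h$ is \emph{bounded} if $nh=0$ for some integer $n\geq1$. We write $\BEnd(G)$ for the ideal of bounded endomorphisms of $G$. The group $G$ is \emph{boundedly endo-rigid} if $\End(G)=\bbZ\cdot\id_G+\BEnd(G)$.
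\end{definition}

Section 2 recalls the textbook facts on cotorsion groups that we use. In Section 3 we prove the following.

\begin{theorem}\label{intro}
Let $\lambda=\lambda^{\aleph_0}$ be an infinite cardinal. Every reduced torsion group $K$ with $|K|\leq\lambda$ is the torsion subgroup of a boundedly endo-rigid group of cardinality $\lambda$.
\end{theorem}

For $\lambda>2^{\aleph_0}$ and $|K|<\lambda$, this is the main theorem of Asgharzadeh, Golshani and Shelah \cite[Theorem 1.3]{AGS}. That $K$ is reduced is a standing assumption of their construction, and it is necessary (Remark \ref{compare}). They also treat a cotorsion-free ring $R$ in place of $\bbZ$. We prove that version directly in Theorem \ref{main}: if $|R|\leq\lambda$ and $R$ acts on $K$ modulo bounded maps, then we can arrange that
\[
\End(G)/\BEnd(G)\cong R.
\]

The proof in \cite{AGS} builds $G$ from a twofold black box. It reduces an arbitrary endomorphism to one with small range by three recursions of length $\omega_1$, and deals with the remaining maps by constructing unsolvable systems of equations. The method of \cite{CG} rests on the general black box, whose usual proof codes approximations to endomorphisms, and their isomorphism types, into a tree.

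Our only combinatorial tool is the following observation (Lemma \ref{order}). Well-order the countable subsets of a set, and sort its countable partial self-maps according to the first subset that contains their domain and range. At most $2^{\aleph_0}$ maps fall into each class. As a result, a diagonal argument which would ordinarily handle only continuum many maps can handle all of them, whatever the size of the set. Since every relevant countable restriction of an endomorphism is on the list, nothing has to be predicted.

We run this diagonal argument inside the cotorsion hull $C$ of $K\oplus R^{(\lambda)}$ (Lemma \ref{construction}). Subtracting two relations then shows that each endomorphism of the resulting group $G$ acts on $C/G$ as a scalar (Lemma \ref{scalar}). What remains is a homomorphism $C\to G$. Its image is cotorsion, which forces it to be bounded (Lemma \ref{bounded}). No structure theory for $K$ is needed.

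The algebraic outline is not new. Branch elements, the choice between $y$ and $y+b$, and the use of continuum many branches to keep forbidden elements out of $G$ come from \cite{Sh172,Sh227,CG}. So does the reduction to maps that send the whole ambient group into $G$, which are called inessential in \cite{CG}. Cotorsion hulls go back to Harrison \cite{Ha} and are a familiar tool for endomorphisms of mixed groups; see, for example, \cite{May}. The conclusion of Lemma \ref{order} is modelled on a clause of the general black box (see \cite[Appendix]{CG} and \cite[\S2]{Sh309}), and its proof resembles the usual proof that a partial order has a well-founded cofinal subset. Our contribution is to show that this lemma can replace the black box, and to give the resulting short proof for arbitrary $K$ and $R$.

A group is \emph{co-Hopfian} if each of its injective endomorphisms is onto. In Section 4 we deduce from Theorem \ref{intro} the main application in \cite{AGS}, the existence of co-Hopfian groups of every infinite size $\lambda=\lambda^{\aleph_0}$.

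Our general references are \cite{Fu} for abelian groups and \cite{EM,GT} for set-theoretic methods. We work in ZFC.

\section{Preliminaries}

Groups are abelian, and rings are associative with $1\neq0$. Homomorphisms are only assumed to be additive.

\begin{definition}
A group is \emph{reduced} if its only divisible subgroup is $0$. A group $C$ is \emph{cotorsion} if $\Ext(A,C)=0$ whenever $A$ is torsion-free. A group is \emph{cotorsion-free} if its only cotorsion subgroup is $0$, and a ring is cotorsion-free if its additive group is.
\end{definition}

Divisible groups and finite groups are cotorsion, so cotorsion-free groups are reduced and torsion-free. The next fact is the only result quoted in the proof of Theorem \ref{main}.

\begin{fact}[See {\cite[Chapters VII and IX]{Fu}}]\label{hull}
Let $A$ be a reduced group.
\begin{enumerate}
\item The \emph{cotorsion hull} $A^\bullet=\Ext(\bbQ/\bbZ,A)$ is a reduced cotorsion group containing $A$, and $A^\bullet/A$ is torsion-free and divisible.
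\item If $A$ is torsion-free, then $A^\bullet$ is torsion-free and is the $\bbZ$-adic completion $\widehat A$ of $A$.
\item Homomorphic images of cotorsion groups are cotorsion. If $A$ is both torsion and cotorsion, then $nA=0$ for some $n\geq 1$.
\end{enumerate}
\end{fact}

\begin{observation}\label{extend}
Let $C$ be a reduced cotorsion group.
\begin{enumerate}
\item If $A\subseteq A'$ and $A'/A$ is torsion-free and divisible, then every homomorphism $A\to C$ extends uniquely to $A'$.
\item $C$ is a $\Zhat$-module, and homomorphisms between reduced cotorsion groups are $\Zhat$-linear.
\item $|A^\bullet|\leq|A|^{\aleph_0}$ for every reduced group $A$.
\end{enumerate}
\end{observation}

\begin{proof}
(1) We have $\Hom(A'/A,C)=\Ext(A'/A,C)=0$.

(2) By (1), $C\cong\Hom(\Zhat,C)$, naturally in $C$.

(3) A countable free presentation of $\bbQ/\bbZ$ exhibits $A^\bullet$ as a quotient of $A^\omega$.
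\end{proof}

\begin{lemma}\label{ring}
Let $R$ be a cotorsion-free ring, and regard $Q=\bbQ\otimes R$ as a subgroup of $\bbQ\otimes\widehat R$. If $q\in Q$ and $\Zhat q\subseteq Q$, then $q=0$.
\end{lemma}

\begin{proof}
Choose $m\geq1$ with $r=mq\in R$. Since $\widehat R/R$ is torsion-free, we have $\Zhat r\subseteq Q\cap\widehat R=R$. The group $\Zhat r$ is an image of $\Zhat$, hence cotorsion. So $r=0$.
\end{proof}

\section{Constructing boundedly endo-rigid groups in ZFC}

In this section we prove Theorem \ref{intro} together with its version for rings. The following notion plays the role of the rigidity contexts of \cite{AGS}.

\begin{definition}\label{action}
An \emph{almost action} of a ring $R$ on a group $K$ is a family $\langle\phi_r:r\in R\rangle$ in $\End(K)$ such that the maps
\[
\phi_r+\phi_s-\phi_{r+s},\qquad \phi_r\phi_s-\phi_{rs},\qquad \phi_1-\id_K
\]
are bounded for all $r,s\in R$. We call these maps the \emph{defects} of the family.
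\end{definition}

\begin{theorem}\label{main}
Let $\lambda=\lambda^{\aleph_0}$ be an infinite cardinal. Let $K$ be a reduced torsion group and $R$ a cotorsion-free ring, both of size at most $\lambda$, and let $\langle\phi_r:r\in R\rangle$ be an almost action of $R$ on $K$. Then there are a group $G$ and endomorphisms $F_r$ of $G$, for $r\in R$, such that:
\begin{enumerate}
\item $\tor(G)=K$ and $|G|=\lambda$;
\item $F_r$ extends $\phi_r$;
\item $r\mapsto F_r+\BEnd(G)$ is a ring isomorphism from $R$ onto $\End(G)/\BEnd(G)$.
\end{enumerate}
\end{theorem}

Theorem \ref{intro} is the case $R=\bbZ$, $\phi_n=n\cdot\id_K$. We fix the data of Theorem \ref{main} for the rest of the section, and begin with the ambient group.

\begin{notation}\label{setup}
Let $B$ be a free left $R$-module with a basis of size $\lambda$. Put
\[
P=K\oplus B,\qquad C=P^\bullet=K^\bullet\oplus\widehat B,\qquad V=C/P,\qquad Q=\bbQ\otimes R,
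\]
and write $\bar x$ for the image in $V$ of $x\in C$.

(1) Let $F_r\in\End(C)$ be the unique extension of the map $k+b\mapsto\phi_r(k)+rb$ on $P$. Each defect of $\langle F_r:r\in R\rangle$ is bounded on $P$, hence on $C$ by uniqueness of extensions. It therefore induces $0$ on the $\bbQ$-vector space $V$. Thus $r\bar x=\overline{F_r(x)}$ makes $V$ a left $Q$-module.

(2) By Observation \ref{extend}(3), $|C|=\lambda$. So we may index the basis of $B$ by the finite sequences of elements of $C$, as $\langle e_\sigma:\sigma\in{}^{<\omega}C\rangle$.

(3) The map $P\to R$ which gives the coefficient of $e_\sigma$, and is zero on $K$, extends uniquely to a homomorphism $C\to\widehat R$, written $x\mapsto x(\sigma)$. By uniqueness, $F_r(x)(\sigma)=r\,x(\sigma)$. Let
\[
[x]=\{c\in C: c\text{ is an entry of some }\sigma\text{ with }x(\sigma)\neq0\}.
\]
This set is countable. Indeed, for each $n\geq1$ choose $p_n\in P$ with $x-p_n\in nC$. For all but countably many $\sigma$, every $p_n(\sigma)$ is zero, and then $x(\sigma)\in\bigcap_n n\widehat R=0$.

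(4) A \emph{branch} is a function $\eta:\omega\to C$. We write $[\eta]$ for its range, and set
\[
y_\eta=\sum_{n<\omega}n!\,e_{\eta\rest n}\in\widehat B.
\]
\end{notation}

The group $G$ will be the preimage in $C$ of a $Q$-submodule of $V$. We diagonalize against the following countable pieces of endomorphisms.

\begin{definition}\label{test}
A \emph{test} is a function of the form $h\rest Y$, where $h\in\End(C)$ and $Y$ is a countably infinite subset of $C$ such that:
\begin{enumerate}
\item[(a)] $0\in Y$ and $h(Y)\subseteq Y$;
\item[(b)] $e_\sigma\in Y$ for all $\sigma\in{}^{<\omega}Y$;
\item[(c)] $[x]\subsetneq Y$ for all $x\in Y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{local}
Let $h\in\End(C)$.
\begin{enumerate}
\item Every countable subset of $C$ lies in some $Y$ such that $h\rest Y$ is a test.
\item Suppose that $h\rest Y$ is a test, $[\eta]=Y$ and $b\in Y$. Then $[h(y_\eta+b)]\subseteq Y$, and every $h'\in\End(C)$ which agrees with $h$ on $Y$ also agrees with it at $y_\eta+b$.
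\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $C$ is uncountable, we can choose $x^*\in C\setminus[x]$ for each $x\in C$. Add $0$ to the given set and close it, in $\omega$ steps, under $h$, under $\sigma\mapsto e_\sigma$, and under adding $[x]\cup\{x^*\}$ for each member $x$.

(2) We claim that if a homomorphism $d$ from $C$ to a reduced group vanishes on $Y$, then $d(y_\eta+b)=0$. The elements $t_k=\sum_{n\geq k}(n!/k!)\,e_{\eta\rest n}$ satisfy $t_k=e_{\eta\rest k}+(k+1)t_{k+1}$. Hence $d(t_k)=(k+1)d(t_{k+1})$, so the $d(t_k)$ generate a divisible group and must be zero. As $t_0=y_\eta$, the claim follows.

Now apply the claim to $x\mapsto h(x)(\sigma)$ for each $\sigma\notin{}^{<\omega}Y$, and to $h-h'$.
\end{proof}

Here is the lemma that replaces the black box.

\begin{lemma}\label{order}
The set of all tests can be listed as $\langle h_\alpha\rest Y_\alpha:\alpha<\theta\rangle$, for some ordinal $\theta$, so that for every $\alpha<\theta$ the set
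\[
J_\alpha=\{\beta<\alpha:Y_\alpha\subseteq Y_\beta\}
\]
has size less than $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Let $\preceq$ well-order the countable subsets of $C$, and let $X(Y)$ be the first of them that contains $Y$. Divide the tests $h\rest Y$ into blocks according to $X(Y)$. The tests in the block of $X$ are subsets of $X\times X$, so this block can be well-ordered in type at most $2^{\aleph_0}$. List the blocks one after another, following $\preceq$.

If $\beta\in J_\alpha$, then $X(Y_\beta)\preceq X(Y_\alpha)$ because $\beta<\alpha$, and $X(Y_\alpha)\preceq X(Y_\beta)$ because $Y_\alpha\subseteq Y_\beta$. So $\beta$ precedes $\alpha$ in the same block, and there are fewer than $2^{\aleph_0}$ such $\beta$.
\end{proof}

We fix such a list, including the endomorphisms $h_\alpha$ of $C$. Next we need a way to read off the coefficient of $y_\eta$ in a linear combination.

\begin{notation}
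Let $W$ be the group of $\omega$-sequences in $\bbQ\otimes\widehat R$ modulo the eventually zero sequences. Both $Q$ and $\Zhat$ act on $W$, and we identify $\bbQ\otimes\widehat R$ with the constant sequences. For a branch $\eta$ and $x\in C$, let
\[
\gamma_\eta(x)=\text{the class of }\big\langle x(\eta\rest n)/n!:n<\omega\big\rangle\text{ in }W.
\]
The map $\gamma_\eta$ is $\Zhat$-linear and vanishes on $P$. It induces a $Q$-linear map $V\to W$, also written $\gamma_\eta$. Directly from the definitions,
\begin{equation}\label{germ}
\gamma_\eta(y_\eta)=1,\qquad \gamma_\eta(y_\nu)=0\ \text{ for }\nu\neq\eta,\qquad \gamma_\eta(x)\neq0\ \Longrightarrow\ [\eta]\subseteq[x].
\end{equation}
\end{notation}

\begin{definition}
An \emph{admissible sum} is a finite, possibly empty, sum
\[
v=\sum_{i<k}q_i(\bar y_{\eta_i}+\bar b_i)\in V,
\]
where the branches $\eta_i$ are distinct, $q_i\in Q\setminus\{0\}$, $b_i\in C$ and $[b_i]\subsetneq[\eta_i]$.
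\end{definition}

\begin{lemma}\label{read}
Let $v$ be an admissible sum as above.
\begin{enumerate}
\item Suppose that $[\nu]$ is not a proper subset of any $[\eta_i]$. Then $\gamma_\nu(v)=q_i$ if $\nu=\eta_i$, and $\gamma_\nu(v)=0$ if $\nu$ is none of the $\eta_i$.
\item For each $i<k$ there is a branch $\nu$ with $[\nu]\supseteq[\eta_i]$ and $\gamma_\nu(v)\neq0$. In particular, a non-empty admissible sum is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No $[b_i]$ contains $[\nu]$, so this follows from \eqref{germ}.

(2) Among the $\eta_j$ with $[\eta_j]\supseteq[\eta_i]$, take one whose range is maximal under inclusion, and apply (1).
\end{proof}

We can now carry out the diagonal argument. At stage $\alpha$ we add, if possible, one generator whose image under $h_\alpha$ is kept out of the group from then on.

\begin{lemma}\label{construction}
There are distinct branches $\eta_\alpha$ with $[\eta_\alpha]=Y_\alpha$ for $\alpha<\theta$, a set $S\subseteq\theta$, and elements $g_\alpha\in y_{\eta_\alpha}+Y_\alpha$ for $\alpha\in S$, such that the modules
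\[
U_\alpha=\sum_{\beta\in S\cap\alpha}Q\bar g_\beta\quad(\alpha\leq\theta),\qquad U=U_\theta,
\]
satisfy the following for every $\alpha<\theta$.
\begin{enumerate}
\item[(a)] If $\alpha\in S$, then $\overline{h_\alpha(g_\alpha)}\notin U$.
\item[(b)] If $\alpha\notin S$, then $\overline{h_\alpha(g)}\in U_\alpha+Q\bar g$ for all $g\in y_{\eta_\alpha}+Y_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We make the choices by recursion on $\alpha$. Writing $z_\beta=h_\beta(g_\beta)$, we maintain
\[
(*)_\alpha\qquad \bar z_\beta\notin U_\alpha\quad\text{for all }\beta\in S\cap\alpha .
\]
This holds at $0$ and is preserved at limits, and $(*)_\theta$ is (a). Suppose that we have reached stage $\alpha$. By Definition \ref{test}(c), each element of $U_\alpha$ is an admissible sum whose branches are among the $\eta_\beta$ with $\beta<\alpha$.

Call a branch $\eta$ \emph{new} if $[\eta]=Y_\alpha$ and $\eta\neq\eta_\beta$ for all $\beta<\alpha$. There are $2^{\aleph_0}$ branches with range $Y_\alpha$, and at most $|J_\alpha|$ of them have been used. So there are $2^{\aleph_0}$ new branches. Say that $\beta\in S\cap\alpha$ \emph{forbids} a new branch $\eta$ if
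\begin{equation}\label{forbid}
\bar z_\beta=u+q(\bar y_\eta+\bar b)\quad\text{for some }u\in U_\alpha,\ q\in Q,\ b\in Y_\alpha .
\end{equation}
Here $q\neq0$ by $(*)_\alpha$, so the right side is an admissible sum in which $\eta$ occurs. This has two consequences.
\begin{itemize}
\item If $\beta$ forbids a branch, then $\beta\in J_\alpha$. Indeed, Lemma \ref{read}(2) gives $\nu$ with $[\nu]\supseteq Y_\alpha$ and $\gamma_\nu(z_\beta)\neq0$. By \eqref{germ} and Lemma \ref{local}(2), $Y_\alpha\subseteq[\nu]\subseteq[z_\beta]\subseteq Y_\beta$.
\item Each $\beta$ forbids at most one branch. Otherwise, subtracting two instances of \eqref{forbid} would give a non-empty admissible sum equal to zero.
\end{itemize}
As $|J_\alpha|<2^{\aleph_0}$, we can choose a new branch $\eta_\alpha$ which is not forbidden.

If some $g\in y_{\eta_\alpha}+Y_\alpha$ satisfies $\overline{h_\alpha(g)}\notin U_\alpha+Q\bar g$, put $\alpha$ into $S$ and let $g_\alpha$ be such a $g$. Otherwise leave $\alpha$ out of $S$. In both cases (b) and $(*)_{\alpha+1}$ hold.
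\end{proof}

Define
\[
G=\{x\in C:\bar x\in U\}.
\]
Since $C/G\cong V/U$ is a $\bbQ$-vector space, every endomorphism of $G$ extends to an endomorphism of $C$. We show that the extension acts on $C/G$ as a scalar.

\begin{lemma}\label{scalar}
Let $h\in\End(C)$ satisfy $h(G)\subseteq G$. Then there is $q\in Q$ such that $\overline{h(x)}-q\bar x\in U$ for all $x\in C$.
\end{lemma}

\begin{proof}
We first find a $q$ that works on a given countable subset of $C$. By Lemma \ref{local}(1), this subset lies in some $Y_\alpha$ with $h\rest Y_\alpha=h_\alpha\rest Y_\alpha$. Put $y=y_{\eta_\alpha}$. By Lemma \ref{local}(2), $h$ and $h_\alpha$ agree on $y+Y_\alpha$. So $\alpha\notin S$, for otherwise $h_\alpha(g_\alpha)=h(g_\alpha)\in G$, against Lemma \ref{construction}(a). By Lemma \ref{construction}(b), for each $b\in Y_\alpha$ there is $q_b\in Q$ with
\[
\overline{h(y+b)}\in q_b(\bar y+\bar b)+U_\alpha .
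\]
Subtracting the same relation for $b=0$, we get
\[
\overline{h(b)}-q_b\bar b\in(q_b-q_0)\bar y+U_\alpha .
\]
Both $[b]$ and $[h(b)]$ are proper subsets of $Y_\alpha$, so $\gamma_\nu$ vanishes on the left side whenever $[\nu]\supseteq Y_\alpha$. If $q_b\neq q_0$, then the left side equals an admissible sum in which $\eta_\alpha$ occurs, which contradicts Lemma \ref{read}(2). Hence $q_b=q_0$, and $q_0$ works for all $b\in Y_\alpha$.

Now fix a constant branch $\eta$. It differs from every $\eta_\alpha$, so by Lemma \ref{read}(2) we have $q\bar y_\eta\notin U$ for $q\neq0$. Thus only one scalar works at $y_\eta$. By the first paragraph, applied to $\{y_\eta,x\}$, this scalar works at every $x\in C$.
\end{proof}

It remains to understand the maps that send all of $C$ into $G$.

\begin{lemma}\label{bounded}
Every homomorphism $f:C\to G$ is bounded.
\end{lemma}

\begin{proof}
By Observation \ref{extend}(2), $D=f(C)$ is a $\Zhat$-submodule of $C$. We first show that $D\subseteq P$. Suppose that $a\in D\setminus P$. Write $\bar a\in U$ as an admissible sum. Let $\eta$ be one of its branches with maximal range, and let $q\neq0$ be the corresponding coefficient. By Lemma \ref{read}(1),
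\[
\gamma_\eta(a)=q,\qquad \gamma_\nu(a)=0\ \text{ whenever }[\nu]\supsetneq[\eta].
\]
Let $\pi\in\Zhat$. As $\pi a\in G$, we can also write $\overline{\pi a}$ as an admissible sum. For $[\nu]\supsetneq[\eta]$ we have $\gamma_\nu(\pi a)=\pi\gamma_\nu(a)=0$. So, by Lemma \ref{read}(2), no branch of this sum has a range properly containing $[\eta]$. Lemma \ref{read}(1) now gives $\pi q=\gamma_\eta(\pi a)\in Q$. Thus $\Zhat q\subseteq Q$, contrary to Lemma \ref{ring}.

So $D\subseteq P$. For $a\in D$ and any $\sigma$ it follows that $\Zhat\, a(\sigma)\subseteq R$, whence $a(\sigma)=0$ by Lemma \ref{ring}. Therefore $D\subseteq K$. Being reduced, torsion and cotorsion, $D$ is annihilated by a positive integer, by Fact \ref{hull}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $P\subseteq G\subseteq C$, we have $|G|=\lambda$. Since $G/P$ and $P/K$ are torsion-free, $\tor(G)=K$. As $U$ is a $Q$-submodule of $V$, each $F_r$ restricts to an endomorphism of $G$, and it extends $\phi_r$. The defects of the $F_r$ are bounded, so the map in (3) is a ring homomorphism. It is injective because $F_r(e_\sigma)=re_\sigma$ has infinite order when $r\neq0$.

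For surjectivity, let $h\in\End(G)$, extend it to $C$, and take $q$ from Lemma \ref{scalar}. Write $q=r/m$ with $r\in R$ and $m\geq1$. Then $mh-F_r$ maps $C$ into $G$, so it is bounded by Lemma \ref{bounded}. Its value at $e_\sigma$ is therefore torsion and has $\sigma$-coordinate zero. This gives
\[
r=m\cdot h(e_\sigma)(\sigma)\in m\widehat R\cap R=mR .
\]
Hence $q\in R$, and we may take $m=1$. Then $h-F_r$ is bounded, as required.
\end{proof}

\begin{remark}\label{compare}
We compare Theorem \ref{main} with the statements in \cite{AGS}.

(1) The word ``reduced'' is absent from \cite[Theorem 1.3]{AGS}, but appears in \cite[Definition 3.1]{AGS}. It cannot be dropped. If $K$ is not reduced, then $G$ has a summand $\bbZ(p^\infty)$, on which all bounded maps vanish. Multiplication of this summand by a $p$-adic integer outside $\bbZ$ extends to an endomorphism of $G$ outside $\bbZ\cdot\id_G+\BEnd(G)$.

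(2) The ring version is \cite[Theorems 3.11 and 3.44]{AGS}, proved for cotorsion-free $R$ \cite[Hypothesis 3.14]{AGS}. It asserts that every endomorphism is some $F_r$ plus a bounded map. Our assumption on the $\phi_r$ loses nothing: restricting to $K$ shows that it follows from conclusions (2) and (3) of Theorem \ref{main}. As printed, \cite[Definition 3.1]{AGS} asks that the $\phi_r$ themselves be bounded. In that case $\id_G$ can have the required form only if $\id_K$ is bounded, and then every family $\langle\phi_r\rangle$ is an almost action.

(3) In \cite[Definition 3.3]{AGS}, the additive and multiplicative defects are required to have the same range on $G$ as on $K$. This holds here. A defect vanishes on $B$ and on some $nC$ with $n\geq1$, and $C=K+B+nC$.
\end{remark}

\section{An application to co-Hopfian abelian groups}

We close by showing that, for a suitable torsion subgroup, bounded endo-rigidity implies the co-Hopfian property.

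\begin{proposition}\label{cohopf}
Let $K=\bigoplus_p\bigoplus_{n\geq1}\bbZ/p^n\bbZ$, where $p$ runs over all primes. Every boundedly endo-rigid group $G$ with $\tor(G)=K$ is co-Hopfian.
\end{proposition}

\begin{proof}
Let $f=m\cdot\id_G+h$ be injective, where $Nh=0$ and $N\geq1$. If a prime $p$ divided $m$, then $f$ would kill an element of order $p$ in $NK$. So $m=\pm1$, and we may assume that $m=1$.

The image of $h$ lies in $K[N]=\{x\in K:Nx=0\}$, and $h$ vanishes on $K[N]\cap NK$. This subgroup has finite index in $K[N]$: if $p^k$ is the exact power of $p$ dividing $N$, then $(\bbZ/p^n\bbZ)[N]\subseteq N(\bbZ/p^n\bbZ)$ for all $n\geq2k$. Hence $L=h^2(G)$ is finite. The injective map $f$ sends $L$ into itself, so $f(L)=L$. For every $x\in G$ we conclude that
\[
x=f(x-h(x))+h^2(x)\in f(G).\qedhere
\]
\end{proof}

\begin{remark}
This $K$ differs from the one in \cite[Construction 1.6]{AGS}, whose primary components are finite. The change is needed. If a boundedly endo-rigid mixed group $G$ has a finite $p$-component $K_p$, then $G=K_p\oplus H$, and $\id_{K_p}\oplus p\cdot\id_H$ is injective. It is not onto, since its inverse would act on $G/\tor(G)$ as $1/p$ and not as an integer.
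\end{remark}

\begin{corollary}[{\cite[\S4]{AGS}}]
A cardinal $\lambda>2^{\aleph_0}$ is the size of a co-Hopfian abelian group exactly when $\lambda=\lambda^{\aleph_0}$.
\end{corollary}

\begin{proof}
If $\lambda=\lambda^{\aleph_0}$, combine Theorem \ref{intro} with Proposition \ref{cohopf}. Conversely, Paolini and Shelah \cite{PS} proved that no abelian group of size $\lambda$ is co-Hopfian when $2^{\aleph_0}<\lambda<\lambda^{\aleph_0}$.
\end{proof}

\end{document}
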